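\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}

\newcommand{\U}{\mathcal{U}}
\newcommand{\si}{\sigma}
\newcommand{\alg}{^{\mathrm{alg}}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\td}{tr.deg}
\title{A short proof of descent for difference fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This note gives a short proof of the descent theorem of Chatzidakis and
Hrushovski \cite[Theorem 3.2]{II}, in all characteristics and over arbitrary
base fields. Writing $K(a)_\si$ for $K(a,\si(a),\si^2(a),\ldots)$, the
statement is as follows.

\bigskip\noindent
{\bf Theorem \ref{main}} {\em Let $k\subseteq K$ be a regular extension of
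fields, contained in the fixed field $F$ of an inversive difference field
$(\U,\si)$. Let $a,b$ be finite tuples of $\U$, with $a$ of finite SU-rank
over $K$, and put $A=K(a)_\si$, $B=k(b)_\si$. Suppose that
\begin{itemize}
\item[\rm (a)] $A\subseteq KB$;
\item[\rm (b)] $B$ and $K$ are linearly disjoint over $k$;
\item[\rm (c)] $tp(a/K)$ is hereditarily orthogonal to $F$.
\end{itemize}
Then $B$ contains a finite tuple $c$, purely inseparable over $A$, with
$a\in K(c)_\si$. In characteristic $0$, and also when $k$ is perfect and
$\td(A/K)=1$, one can require in addition that $A\cap B=k(c)_\si$.}

\bigskip
In \cite{II} the tuple $c$ is found in the perfect hull of $B$; here it lies
in $B$. We also recover the geometric consequence \cite[Theorem 3.3]{II}, with
a rational map $\phi_0$ in place of a constructible one. The notation is
recalled in \ref{ad}.

\bigskip\noindent
{\bf Theorem \ref{geom}} {\em Let $K/k$ be regular, and let
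$(V,\phi)\in AD_K$ be primitive of degree $>1$. Suppose that some iterate
$(V,\phi^n)$, $n\geq1$, is dominated over $K$ by an object of $AD_k$. Then
there are $(V_0,\phi_0)\in AD_k$ and a purely inseparable morphism
$(V,\phi)\to(V_0,\phi_0)$ in $AD_K$. It is birational in characteristic $0$,
and also when $k$ is perfect and $\dim V=1$.}

\bigskip
The difficulty in Theorem \ref{main} is that (c) concerns a complete type,
whereas the conclusion concerns conjugates in the sense of field theory, which
need not realise that type. In \cite{II} this is overcome by showing that
analysability depends only on the isomorphism type of an extension and is
unaffected by iterating $\si$. That argument occupies Section 2 of \cite{II},
and uses internality, one-basedness, semi-minimal analyses and the trichotomy
theorem of \cite{CHP}. A later approach to descent, due to Chatzidakis
\cite{C}, gives a rational quotient over $k$ of the same degree for dynamics
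which need not be primitive. It rests on the canonical base property
\cite{PZ,C}.

Our proof of Theorem \ref{main} needs none of this. Its one model-theoretic
ingredient is the existence of independent conjugates over an algebraically
closed set, and it has three steps.

\smallskip
{\bf 1.} Take for $c$ the coefficients of a shortest expression of $a$ as a
fraction in $KB$. If $c'$ is a field conjugate of $c$ over $A$ and $k(c,c')$
is independent from $K$, then $c'=c$.

\smallskip
{\bf 2.} By Cramer's rule, $c$ is a rational function of conjugates of $A$
under difference field automorphisms. So $c$ inherits (c), and step 1 shows
that $c$ is algebraic over $A$.

\smallskip
{\bf 3.} By maximising a transcendence degree, we show that the Galois group
of $A$ preserves $k(c)_\si\alg$. Step 1 then shows that it fixes $c$.

\smallskip
Several of these ideas have precedents. The tuple $c$ is an explicit
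substitute for the first canonical base used in \cite[Proposition 3.1]{II},
and step 2 is the usual recovery of a canonical base from independent
realisations, as in \cite[Theorem 2.17]{II}. Step 1 is close to an argument
with equivalence relations sketched in the introduction of \cite{I}. Step 3
uses the classical device of lengthening chains until a dimension stabilises,
familiar from Zilber's indecomposability theorem and from Campana's quotients
\cite{Ca}. General results on internality over an intersection are in
\cite{MP,C}. What replaces Section 2 of \cite{II} is the observation that only
one special case of such a result is needed, and that it has a direct proof
(Lemma \ref{chain}).

\medskip
Section 1 fixes the conventions, Section 2 contains three lemmas, and Section 3
proves Theorem \ref{main}. Section 4, on which the earlier sections do not
depend, derives Theorem \ref{geom}. Numbered references to \cite{II} and
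\cite{C} follow the arXiv versions.

\section{Preliminaries on difference fields}

\begin{para}\label{fields}{\bf Fields}.
\emph{Independent} always means algebraically independent. We use the
following standard facts; see \cite[Chapter VIII]{L} and \cite[Chapter III]{L2}.
\begin{enumerate}
\item If $K/k$ is regular, for instance if $k$ is algebraically closed, then
every extension of $k$ independent from $K$ is linearly disjoint from $K$.
\item If $M$ and $K$ are linearly disjoint over $k$, and
$k\subseteq L\subseteq M$, then $M$ and $KL$ are linearly disjoint over $L$.
In particular $M\cap KL=L$.
\item An absolutely irreducible affine variety has a smallest field of
definition.
\end{enumerate}
\end{para}

\begin{para}\label{univ}{\bf The universal domain}.
A \emph{difference field} is a field with an endomorphism $\si$; it is
\emph{inversive} if $\si$ is onto. Types are computed in an existentially
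closed difference field, so we assume that $\U$ is existentially closed, and
saturated of large cardinality. Subfields of $\U$ other than fixed fields are
small, and $\Aut(\U/E)$ consists of the automorphisms which fix $E$ pointwise
and commute with $\si$.

Call a difference subfield \emph{closed} if it is inversive and algebraically
closed, and let $\acl(X)$ be the smallest closed field containing $X$. If a
difference field $A$ has finite transcendence degree over an inversive
difference subfield $K$, then $A\alg$ is closed, since $\si(A\alg)$ is an
algebraically closed subfield of the same transcendence degree over $K$. A
tuple $a$ has finite SU-rank over $K$ exactly when $\td(K(a)_\si/K)$ is
finite. We need the extension property of independence \cite[\S1]{CH}:

\smallskip\noindent
{\bf Fact}. If $E\subseteq M,N$ are closed, there is $g\in\Aut(\U/E)$ such
that $gM$ is independent from $N$ over $E$.
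\end{para}

\begin{para}\label{fix}{\bf Fixed fields}.
Write $\Fix(M)$ for the fixed field of a difference field $M$, and
$F=\Fix(\U)$. An element $x$ with $\si^\ell(x)=x$ is algebraic over $F$, being
a root of $\prod_{i<\ell}(X-\si^i(x))$.

If $R\subseteq M$ are difference fields, then $R$ and $\Fix(M)$ are linearly
disjoint over $\Fix(R)$. Indeed, take a shortest $R$-linear relation among
given fixed elements, with one coefficient equal to $1$. Applying $\si$ and
subtracting shows that all its coefficients are fixed. By \ref{fields}(2) we
obtain:

\smallskip\noindent
{\bf Fact}. Let $L$ be a subfield of $R$. An element algebraic over both $R$
and $L\Fix(M)$ is algebraic over $L\Fix(R)$.
\end{para}

\begin{para}\label{ho}{\bf Hereditary orthogonality}.
Let $K$ be inversive, and $A\supseteq K$ a difference subfield of $\U$ of
finite transcendence degree over $K$. We say that $A/K$ is \emph{h.o.}\ if
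\[
\td(e/LA)=\td(e/L)
\]
for every inversive $L\supseteq K$ and every finite tuple $e$ in $F$; that is,
if $LA$ is independent from $F$ over every such $L$. Hypothesis (c) says that
every extension of $tp(a/K)$ is orthogonal to $F$. Applied to the extensions
$tp(a/\acl(L))$, it shows that $K(a)_\si/K$ is h.o.

The property passes to $A\alg$, to intermediate difference fields, and to
images under $\Aut(\U)$. If $A_1/K_1,\ldots,A_r/K_r$ are h.o., and $L$ is
inversive and contains all the $K_i$, then $LA_1\cdots A_r/L$ is h.o.: adjoin
the $A_i$ one at a time, taking the algebraic closure at each stage.
\end{para}

\section{Coefficients and their conjugates}

In this section $k,K,a,b,A,B$ satisfy the hypotheses of Theorem \ref{main},
and $a$ is a single element.

\begin{lem}\label{coef}
There are a tuple $c=(c_1,\ldots,c_r)$ in $B$ and elements $u_0,\ldots,u_r$ of
$K(a)$ with the following properties.
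\begin{enumerate}
\item $a\in K(c)$, and $u_0=c_1u_1+\cdots+c_ru_r$.
\item The elements $u_1,\ldots,u_r$ are linearly independent over any field
$M\supseteq k(c)$ which is independent from $K$ over $k$.
\item Let $\theta$ be a field automorphism of an extension of $K(c)$, fixing
$K(a)$ pointwise. If $k(c,\theta c)$ is independent from $K$ over $k$, then
$\theta c=c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(e_i)$ be a basis of $K$ over $k$. Since $a\in KB$, the family formed by
the $e_i$ and the $ae_i$ is linearly dependent over $B$. Take a minimal
dependent subfamily $u_0,\ldots,u_r$, and write $u_0=\sum_{j\geq1}c_ju_j$ with
$c_j\in B$. This relation reads $aQ=P$, where $P$ and $Q$ are combinations of
the $e_i$ with coefficients in $k(c)$, not all zero. The $e_i$ are linearly
independent over $B$, so $Q\neq0$. This gives (1).

The elements $u_1,\ldots,u_r$ of $K(c)$ are linearly independent over $k(c)$.
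By \ref{fields}, $M$ and $K(c)$ are linearly disjoint over $k(c)$, which gives
(2). For (3), we have $\sum_j(\theta c_j-c_j)u_j=0$, and (2) applies to
$M=k(c,\theta c)$.
\end{proof}

Fix such a tuple $c$, and put $C=k(c)_\si$ and $E=\acl(C)$. Each
$\si^{-n}(C)$ is independent from $K$ over $k$, and hence so is $E$.

\begin{lem}\label{cramer}
The extension $C/k$ has finite transcendence degree and is h.o. Hence
$E=C\alg$, and $E/k$ is h.o.
\end{lem}

\begin{proof}
Let $L\supseteq k$ be inversive, and $e$ a finite tuple in $F$. Using
\ref{univ}, choose successively $g_1,\ldots,g_r\in\Aut(\U/E)$ so that $g_iK$
is independent over $E$ from
\[
M_i=\acl(E,L,e,g_1A,\ldots,g_{i-1}A).
\]
As $g_iK$ is independent from $E$ over $k$, it is independent from $M_i$ over
$k$. By Lemma \ref{coef}(2), the entries of the row
$v_i=(g_iu_1,\ldots,g_iu_r)$ are linearly independent over $M_i$. Since
$i-1<r$, some nonzero column in $M_i^r$ annihilates $v_1,\ldots,v_{i-1}$, and
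it cannot annihilate $v_i$. So the rows $v_1,\ldots,v_r$ are linearly
independent. Solving the system
\[
g_iu_0=\sum_{j=1}^r c_j\,g_iu_j\qquad(1\leq i\leq r)
\]
by Cramer's rule, we find that $C$ is contained in the compositum $A'$ of the
$g_iA$.

The compositum $K'\subseteq F$ of the $g_iK$ is independent from $EL(e)$ over
$k$. Therefore $\td(C/k)\leq\td(A'/K')<\infty$. Each $g_iA/g_iK$ is h.o., so
\ref{ho} gives
\[
\td(e/LC)\geq\td(e/LA')=\td(e/LK')=\td(e/L).\qedhere
\]
\end{proof}

The last lemma concerns subfields which are preserved only by a power of
$\si$. Put $\Omega=(KE)\alg$, a closed field.

\begin{lem}\label{chain}
Let $E=E_1,E_2,\ldots,E_n$ be algebraically closed fields between $k$ and
$\Omega$, permuted by $\si$, with $(KE_i)\alg=\Omega$ for all $i$. Then
$E\subseteq E_i$ for all $i$.
\end{lem}

\begin{proof}
The field $E_0=E_1\cap\cdots\cap E_n$ is closed. Choose a power
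$\rho=\si^\ell$, $\ell\geq1$, which preserves each $E_i$. Until the last
paragraph, difference fields and their fixed fields are taken with respect to
$\rho$, and need not lie in $\U$.

Consider the pairs $(M,h)$, where $M$ is a difference field extending $\Omega$
and $h:E\to M$ is an embedding of difference fields over $E_0$, such that
\begin{equation}\label{pair}
\text{every element of $\Omega$ is algebraic over $hE\cdot\Fix(M)$.}
\end{equation}
The inclusion of $E$ in $\Omega$ is such a pair. Choose one for which
$\td(hE/\Omega)$ is maximal; this number is at most $\td(E/k)$.

\medskip\noindent
{\bf Claim}. $hE$ is independent from $\Omega$ over $E_0$.

\smallskip
Fix $i\geq1$ and a second copy $\Omega'$ of $\Omega$, containing the copy $K'$
of $K$. Since $E_i$ is algebraically closed, $M\otimes_{E_i}\Omega'$ is a
domain, and $\rho\otimes\rho$ makes its fraction field $M'$ a difference
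field. View $M'$ as an extension of $\Omega$ through $\Omega'$. The field
$\Omega'$ is algebraic over $K'E_i$, where $K'\subseteq\Fix(M')$ and the
elements of $E_i$ are algebraic over $hE\cdot\Fix(M)$. So $(M',h)$ is again a
pair, and maximality gives
\[
\td(hE/E_i)=\td(hE/\Omega')\leq\td(hE/\Omega).
\]
Thus $hE$ is independent from $\Omega$ over each $E_i$.

Let $y$ be a transcendence basis of $hE$ over $E_0$, and $Z$ its locus over
$\Omega$. The locus of $y$ over $E_i$ is absolutely irreducible, contains $Z$
and has the same dimension, so it equals $Z$. The smallest field of definition
of $Z$ therefore lies in every $E_i$, and so in $E_0$. As $y$ is algebraically
independent over $E_0$, the variety $Z$ is the whole affine space. This proves
the claim.

\medskip
It follows that $R=E\cdot hE$ is the fraction field of $E\otimes_{E_0}E$. By
\eqref{pair} and \ref{fix}, $R$ is algebraic over $hE\cdot\Fix(R)$.

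We now return to $\U$ and $\si$. Choose $g\in\Aut(\U/E_0)$ with $gE$
independent from $E$ over $E_0$. The maps $x\mapsto x$ and $hx\mapsto gx$
$(x\in E)$ define an isomorphism $R\to E\cdot gE$ commuting with $\rho$. So
the elements of $E$ are algebraic over $gE$ together with elements fixed by
$\si^\ell$, and hence over $gE\cdot F$. But $E/k$ is h.o., so $E$ is
independent from $F$ over $gE$. Therefore $E\subseteq gE$, and the choice of
$g$ forces $E=E_0$.
\end{proof}

\section{Descent}

\begin{thm}\label{main}
Let $k\subseteq K$ be a regular extension of fields, contained in the fixed
field $F$ of an inversive difference field $(\U,\si)$. Let $a,b$ be finite
tuples of $\U$, with $a$ of finite SU-rank over $K$, and put $A=K(a)_\si$,
$B=k(b)_\si$. Suppose that
\begin{itemize}
\item[\rm (a)] $A\subseteq KB$;
\item[\rm (b)] $B$ and $K$ are linearly disjoint over $k$;
\item[\rm (c)] $tp(a/K)$ is hereditarily orthogonal to $F$.
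\end{itemize}
Then $B$ contains a finite tuple $c$, purely inseparable over $A$, with
$a\in K(c)_\si$. In characteristic $0$, and also when $k$ is perfect and
$\td(A/K)=1$, one can require in addition that $A\cap B=k(c)_\si$.
\end{thm}

\begin{proof}
For the first assertion we may treat the coordinates of $a$ separately and
concatenate the resulting tuples. So let $a$ be a single element, and let
$c,E,\Omega$ be as in Section 2. We have $a\in K(c)$, and must show that $c$
is purely inseparable over $A$.

Choose $g\in\Aut(\U/A\alg)$ with $gE$ independent from $E$ over $A\alg$. Since
$g$ fixes $K$, the field $K$ is independent from $gE$ over $k$. By Lemma
\ref{cramer}, $K\subseteq F$ is independent from $E$ over $gE$. So $K$ is
independent from $E\cdot gE$ over $k$, and Lemma \ref{coef}(3) gives $gc=c$.
By the choice of $g$, this means that $c\in A\alg$. Hence $\Omega=A\alg$.

Let $G$ be the group of field automorphisms of $\Omega$ over $A$. For
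$\tau\in G$ we have $(K\cdot\tau E)\alg=\Omega$. There are only finitely many
fields $\tau E$, because a transcendence basis of $E/k$ has finitely many
conjugates over $A$. As $\si(A)\subseteq A$, we have $\si^{-1}\tau\si\in G$,
and $\si^{-1}(\tau E)=(\si^{-1}\tau\si)E$. So $\si$ permutes the fields
$\tau E$. By Lemma \ref{chain}, $E\subseteq\tau^{-1}E$ for every $\tau\in G$.
Thus $k(c,\tau c)$ lies in $E$ and is independent from $K$ over $k$. Lemma
\ref{coef}(3) gives $\tau c=c$, which proves the first assertion.

\medskip
Now let $a$ be any tuple, let $c$ be given by the first assertion, and put
$C=k(c)_\si$. It is enough to arrange that $A=KC$, since then $A\cap B=C$ by
\ref{fields}(2). In characteristic $0$ this already holds.

Suppose that $k$ is perfect of characteristic $p$ and $\td(A/K)=1$. Then
$C^q\subseteq A\subseteq KC$ for some power $q$ of $p$, and $\td(C/k)=1$. Being
a directed union of function fields in one variable over $k$, the field $C$
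satisfies $[C:C^p]\leq p$. Choose $y$ with $C=C^p(y)$; then $C=C^{p^j}(y)$ for
all $j\geq0$. In particular $KC=A(y)$. Let $p^i\leq q$ be least with
$y^{p^i}\in A$. Then
\[
C^{p^i}=C^q(y^{p^i})\subseteq A,\qquad [KC:KC^{p^i}]\leq p^i=[KC:A].
\]
Hence $A=KC^{p^i}$. As $C^{p^i}=k(c^{p^i})_\si$, it remains only to replace
$c$ by $c^{p^i}$.
\end{proof}

\begin{para}\label{rem}{\bf Remarks}.
\begin{enumerate}
\item By Lemma \ref{cramer} and \ref{ho}, the extension $k(c)_\si/k$ which we
have constructed is h.o.
\item Hypothesis (c) was used only in the form ``$A/K$ is h.o.'', for the one
given embedding of $A$ in $\U$. It cannot be omitted; see
\cite[Example 3.5]{II}.
\end{enumerate}
\end{para}

\section{Algebraic dynamics}

\begin{para}\label{ad}{\bf Notation}.
As in \cite{I}, an object of $AD_K$ is a pair $(V,\phi)$, with $V$ an
irreducible variety over $K$ and $\phi$ a dominant rational self-map.
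Morphisms are dominant equivariant rational maps; a purely inseparable
morphism is thus a constructible isomorphism. We also write $\phi$ for the
induced endomorphism of $A=K(V)$, so that $\deg\phi=[A:\phi A]$. The pair is
\emph{primitive} if every $\phi$-stable field between $K$ and $A$ has
transcendence degree $0$ or $\dim V$ over $K$.
\end{para}

\begin{para}\label{semi}{\bf Semi-minimality}.
To verify (c) for primitive dynamics we quote two more facts. First,
$(\U,\si^\ell)$ is existentially closed for all $\ell\geq1$
\cite[Corollary 1.12]{CH}. The second is a general property of types of finite
rank, and does not involve the trichotomy.

\smallskip\noindent
{\bf Fact}. Let $K\subseteq F$, and let $P$ be a closed field of finite
transcendence degree over $K$, with no closed field strictly between $K\alg$
and $P$. Then either $P/K$ is h.o., or $P\subseteq(LF)\alg$ for some closed
$L\supseteq K$ independent from $P$ over $K$.

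\smallskip
Indeed, $tp(P/K\alg)$ is almost internal to the conjugates of a type of
SU-rank $1$. The first alternative holds if that type is orthogonal to $F$,
and the second if it is not. See \cite[\S3.4 and 5.1.12]{W} or \cite[\S1]{C}.
\end{para}

\begin{prop}\label{prim}
Let $(V,\phi)\in AD_K$ be primitive of degree $>1$. Embed $A=K(V)$ in $\U$ so
that $\si$ induces $\phi^n$ on $A$, for some $n\geq1$. Then $A/K$ is h.o.
\end{prop}

\begin{proof}
Put $\Omega=A\alg$. Let $\Gamma$ be the monoid of field automorphisms of
$\Omega$ which induce some $\phi^j$, $j\geq0$, on $A$, and let
$\psi\in\Gamma$ induce $\phi$. Primitivity has the following consequence:
\begin{itemize}
\item[$(*)$] an algebraically closed field $S$ with
$K\alg\subsetneq S\subseteq\Omega$ and $\Gamma S\subseteq S$ equals $\Omega$.
\end{itemize}
Indeed $S\cap A$ is $\phi$-stable, and $S$ is algebraic over $S\cap A$,
because it contains all conjugates over $A$ of its elements.

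Among the algebraically closed fields between $K$ and $\Omega$ which are
preserved by some $\si^m$, $m\geq1$, choose $P$ of least positive
transcendence degree over $K$. Every $\gamma\in\Gamma$ can be written as
$\si^{ms}\psi^j\tau$, with $0\leq j<mn$ and $\tau$ fixing $A$. So there are
only finitely many fields $\gamma^{-1}P=\tau^{-1}\psi^{-j}P$, say
$P_1,\ldots,P_t$. They are permuted by $\Gamma$, and $(*)$ gives
$\Omega=(P_1\cdots P_t)\alg$.

If $A/K$ is h.o.\ for a power of $\si$, then it is h.o.\ for $\si$, directly
from the definition. We may therefore assume that $\si$ preserves each $P_i$,
and then \ref{semi} applies to each of them. If all the $P_i/K$ are h.o., we
are done by \ref{ho}. Suppose instead that $P_1\subseteq L(e)\alg$, where $e$
is a finite tuple in $F$ and $L$ is closed and independent from $P_1$ over
$K$. Moving $L,e$ over $P_1$, we may take $L$ independent from $\Omega$ over
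$K$.

Choose $g_0=\mathrm{id},g_1,g_2,\ldots$ in $\Aut(\U/L)$ so that the fields
$g_i(\Omega(e))$ are independent over $L$. The $g_i\Omega$ are then
independent over $K\alg$. Let $x$ be a transcendence basis of $P_1/K$. The
tuples $g_i(x,e)$ are independent generic points of the locus of $(x,e)$ over
$L$, so its field of definition is algebraic over
$g_1(x,e),\ldots,g_r(x,e)$ for some $r$. Also $x$ is algebraic over this field
of definition and $e$. Put
\[
N'=g_1A\cdots g_rA,\qquad N=AN',\qquad Q=\Fix(N).
\]
We have shown that the elements of $P_1$ are algebraic over $N'F$. By
\ref{fix}, they are algebraic over $N'Q$.

Each $\gamma\in\Gamma$ acts on the compositum of $g_0\Omega,\ldots,g_r\Omega$,
by $g_i\gamma g_i^{-1}$ on the $i$th factor. This action maps $N$ and $N'$
into themselves, and commutes with $\si$ on $N$, so it maps $Q$ into itself.
Thus $(*)$ applies to $S=\Omega\cap(N'Q)\alg$, and $N$ is finite over $N'Q$.

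For a $\si$-stable finitely generated field extension $X$ of $K$, put
$d(X)=[X:\si X]$. This number is unchanged in finite $\si$-stable extensions,
by multiplicativity of degrees. Choose $K'/K$ finite and normal with $AK'/K'$
regular. The fields $g_i(AK')$ are linearly disjoint over $K'$, so
$d(N)=d(A)^{r+1}$ and $d(N')=d(A)^r$. Since $\si$ fixes $Q$,
\[
d(A)^{r+1}=d(N)=d(N'Q)\leq d(N')=d(A)^r.
\]
This contradicts $\deg\phi>1$.
\end{proof}

\begin{thm}\label{geom}
Let $K/k$ be regular, and let $(V,\phi)\in AD_K$ be primitive of degree $>1$.
Suppose that some iterate $(V,\phi^n)$, $n\geq1$, is dominated over $K$ by an
object of $AD_k$. Then there are $(V_0,\phi_0)\in AD_k$ and a purely
inseparable morphism $(V,\phi)\to(V_0,\phi_0)$ in $AD_K$. It is birational in
characteristic $0$, and also when $k$ is perfect and $\dim V=1$.
\end{thm}

\begin{proof}
Let $(W,\chi)\in AD_k$ dominate $(V,\phi^n)$, and put $B=k(W)$, so that
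$A=K(V)\subseteq K(W)=KB$. Embed $KB$ in some $\U$, with $\si$ inducing
$\chi$. By Proposition \ref{prim} and Remark \ref{rem}(2), Theorem \ref{main}
applies. Let $c$ be the tuple it provides, and put $C=k(c)_\si$ and
$D=A\cap B$. Then $A$ is purely inseparable over $KD$, and equals $KD$ in the
two special cases. As $D\subseteq B$ is finitely generated over $k$ and
linearly disjoint from $K$, it suffices to prove that $\phi D\subseteq D$.

The field $\phi D$ is $\si$-stable, and it is independent from $K$ over $k$
because $\phi$ is a $K$-embedding. Put $L=(\phi D)\alg$, a closed field. Since
$C/k$ is h.o., $LC$ is independent from $K$ over $L$, and hence over $k$. Now
$\phi D\subseteq A\subseteq KC$, so \ref{fields} gives
\[
\phi D\subseteq LC\cap KC=C\subseteq B.
\]
Thus $\phi D\subseteq A\cap B=D$.
\end{proof}

\end{document}
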